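\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ida}{\mathfrak a}
\def\co{\colon\thinspace}

\title{Two dimensional complexes over infinite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to homotopy the cohomologically 2 dimensional finite cell complexes with infinite abelian fundamental group. Together with the known finite case, this shows that every finitely generated abelian group has the D(2) property. The same method gives the D(2) property for $\Gamma\times\Z^n$, where $\Gamma$ is any virtually polycyclic group and $n$ is large.
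\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A cell complex is cohomologically $n$ dimensional if its cohomology vanishes above degree $n$ for every local coefficient system. For $n\geq3$, Wall proved in 1965 that a finite complex of this kind has the homotopy type of a finite $n$--complex \cite{Wall}. The case $n=2$, his D(2)--problem, was answered in the negative in 2026 \cite{Open}, and further counterexamples soon followed \cite{BBMN, Ivan}. All of these have infinite fundamental group. The question now is to decide for which groups Wall's theorem does extend.

\begin{definition}
A \emph{D(2) complex} is a connected, cohomologically 2 dimensional, finite cell complex. A group $G$ has the \emph{D(2) property} if each D(2) complex with fundamental group $G$ has the homotopy type of a finite 2--complex.
\end{definition}

Most positive results concern finite groups, such as the dihedral groups \cite{John, MO} and the other finite subgroups of $SO(3)$ \cite{Hamb}. Finite abelian groups have the D(2) property, and their 2--complexes are classified, by work of Browning and Latiolais \cite{Brow, Lati} which followed the examples of Metzler and Sieradski \cite{Metz, Sier}. For infinite abelian groups, the earlier results known to us cover $\Z$ and $\Z^2$, where it is enough that projective modules are free \cite{Swan}, and the groups $\Z\times\Z/m$, which were treated by Edwards \cite{Edwa}.

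Here we deal with all the remaining finitely generated abelian groups. Write
\begin{equation}\label{group}
G=\Z/m_1\times\dots\times\Z/m_k\times\Z^n,\qquad 1<m_1\mid m_2\mid\dots\mid m_k,\quad k\geq0,\quad n\geq1,
\end{equation}
and put $d=k+n$. For a positive integer $u$ coprime to $m_1$, let $K_u$ be the 2--complex of the presentation
\begin{equation}\label{pres}
\big\langle x_1,\dots,x_d\ \big\vert\ x_i^{m_i}\ (i\leq k),\ \ [x_1^u,x_2],\ \ [x_i,x_j]\ (i<j,\ j\geq3)\big\rangle .
\end{equation}
This presents $G$, as $x_1$ is a power of $x_1^u$. When $k=0$ we allow only $u=1$, and $K_1$ is the 2--skeleton of the $n$--torus.

\bigskip
\noindent{\bf Theorem A} {\sl Let $G$ be as in {\rm(\ref{group})}.
\begin{enumerate}
\item Every D(2) complex with fundamental group $G$ is homotopy equivalent to some $K_u$, or to $K_1\vee\ell S^2$ for some $\ell\geq1$.
\item For $k\geq1$, we have $K_u\simeq K_v$ if and only if $v\equiv\pm w^{d-1}u$ modulo $m_1$ for some unit $w$.
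\item Unless $k=n=1$, homotopy equivalent finite 2--complexes with fundamental group $G$ are simple homotopy equivalent.
\end{enumerate}}

\medskip
For example, over $\Z/5\times\Z^2$ there are exactly two homotopy types of least Euler characteristic, while over $\Z^n$ the Euler characteristic is a complete invariant. The presentations (\ref{pres}) and the invariant which separates them, the bias, are those used for finite groups in \cite{Metz, Sier, SD}. The new point is that the list is complete. Adding the finite case, we obtain:

\bigskip
\noindent{\bf Theorem B} {\sl Every finitely generated abelian group has the D(2) property.}

\bigskip
When the free abelian factor is large, the other factor need not be abelian. In particular the next result applies to every finite group $\Gamma$.

\bigskip
\noindent{\bf Theorem C} {\sl Let $\Gamma$ be virtually polycyclic. Then $\Gamma\times\Z^n$ has the D(2) property for all sufficiently large $n$.}

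\bigskip
The obstacle is that the second homotopy module of a minimal complex usually has no free summand, so the general cancellation theorems do not reach it. Mannan and O'Shea met the same obstacle over $D_{4n}$ \cite{MO}, and we follow their strategy. They split the boundary map into two components and use one of them to pass to a module where a general theorem does apply. What is left is a problem over a quotient ring, which they attack with elementary automorphisms. For us the two components come from a product with a circle, the quotient is by $t-1$, and Suslin's theorem on Laurent polynomial rings replaces the Swan--Jacobinski Theorem. The step is repeated once for each infinite cyclic factor. We also borrow Bass' use of transvections \cite{Bass}, a device of Lindel \cite{Lind} for modules which become free on inverting an element, and Harlander's idea of gaining efficient presentations by taking direct products \cite{Harl}.

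\medskip
\noindent{\it Outline of the proofs}: In \S\ref{pairs} we compare a D(2) complex $X$ with a 2--complex $K$ whose map $H_2(K)\to H_2(G)$ agrees with that of $X$. Showing $X\simeq K$ comes down to moving a unimodular element of $\Z[G]\oplus\pi_2(K)$ to $(1,0)$.

In \S\ref{free} we give conditions under which this can be done, provided that it can be done modulo an ideal. In \S\ref{factors} we verify them for products with a torus. This reduces the problem to a finite ring, where it is elementary.

In \S\ref{realize} we construct presentations realizing every possible map onto $H_2(G)$, and deduce the three theorems.

\section{Unimodular pairs}\label{pairs}

Modules are right modules, and elements of free modules are columns. We write $I$ for the augmentation ideal of a group ring, and a bar for reduction modulo $I$. A complex \emph{over $G$} comes with an identification of its fundamental group with $G$, and an equivalence over $G$ respects these identifications.

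Let $X$ be a D(2) complex over $G$. By \cite{Wall} we may assume that $\dim X\leq3$. Let $C_*$ be the cellular chain complex of its universal cover. The vanishing of $H^3(X;C_3)$ says that $\partial_3\co C_3\to C_2$ is split injective. Hence $H_3(X)=0$ and $H_2(X)$ is free abelian of finite rank. We call the natural surjection
$$\eta_X\co H_2(X)\to H_2(G)$$
the \emph{Hopf map} of $X$. Its kernel is the image of $\pi_2(X)$.

Two surjections from free abelian groups of finite rank onto a given group are \emph{isomorphic} if they differ by an isomorphism of their domains. For such a surjection $\eta$, let $e(\eta)\geq0$ generate the ideal of $\Z$ generated by all coordinates of elements of $\ker\eta$. Put $e(X)=e(\eta_X)$.

Now let $R$ be a ring, $F$ a free module of finite rank, and $M\subset F$ a submodule. A \emph{functional} will mean a linear map $F\to R$. A \emph{pair} is an element $(a,m)\in R\oplus M$. It is \emph{unimodular} if $\alpha a+\xi(m)=1$ for some $\alpha\in R$ and some functional $\xi$.

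An automorphism $\theta$ of $R\oplus F$ is \emph{allowed} if $\theta-1$ takes values in $R\oplus M$. The allowed automorphisms form a group, which acts on the unimodular pairs. It contains the \emph{moves}
$$(a,m)\mapsto(a,\,m+m'a),\qquad\qquad(a,m)\mapsto(a+\xi(m),\,m),$$
for $m'\in M$ and $\xi$ a functional. A pair is \emph{reducible} if some sequence of moves takes it to $(1,0)$. Any pair with $a=1$ is reducible. If $\xi(m')=0$, then the four moves given in turn by $-m',\xi,m',-\xi$ have composite
\begin{equation}\label{third}
(a,m)\mapsto(a,\,m+m'\xi(m)).
\end{equation}

For a finite 2--complex $K$ over $G$ we use this language with $R=\Z[G]$, $F=C_2(\tilde K)$ and $M=\pi_2(K)=\ker\partial_2$. Here $\bar M=\ker\eta_K$. As $H_2(K)$ is a summand of $\bar F$, the coordinates of elements of $\bar M\subset\bar F$ generate the ideal $e(K)\Z$.

\begin{definition}
We say that $K$ \emph{cancels} if every unimodular pair $(a,m)$ with $\bar a\equiv1$ modulo $e(K)$ is taken to $(1,0)$ by an allowed automorphism. It \emph{cancels simply} if the automorphism can always be chosen to have trivial class in the Whitehead group ${\rm Wh}(G)$.
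\end{definition}

Note that a product of moves has trivial class in ${\rm Wh}(G)$.

\begin{lemma}\label{compare}
Let $K$ be a finite 2--complex over $G$ such that $K\vee\ell S^2$ cancels for all $\ell\geq0$. Let $X$ be a D(2) complex over $G$, of dimension at most 3, with $\eta_X$ isomorphic to $\eta_K$. Then $X\simeq K$ over $G$. If each $K\vee\ell S^2$ cancels simply, then the equivalence may be taken to be simple.
\end{lemma}

\begin{proof}
By Whitehead's form of Tietze's theorem \cite{Whit}, there is a simple homotopy equivalence $X^{(2)}\vee\ell'S^2\to K\vee\ell S^2$ over $G$, for some $\ell,\ell'$. Wedge $X$ with $\ell'$ balls of dimension 3, and transport all the 3--cells along this equivalence. We may then assume that $X$ is obtained from $K\vee\ell S^2$ by attaching 3--cells. There are exactly $\ell$ of these, since $X$ and $K$ have the same Betti numbers. If $\ell=0$ we are done, so it suffices to lower $\ell$ by one.

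Put $L=K\vee(\ell-1)S^2$. As $\partial_3$ is split injective, the first 3--cell is attached along a unimodular pair $(a,m)\in\Z[G]\oplus\pi_2(L)=\pi_2(S^2\vee L)$. We claim that $\bar a\equiv\pm1$ modulo $e(L)$. If $\ell>1$ then $e(L)=1$ and there is nothing to prove. If $\ell=1$ then the inclusion induces a map
$$j\co H_2(K)\to H_2(X)=(\Z\oplus H_2(K))/(\bar a,\bar m)\Z$$
with cokernel $\Z/\bar a$. Choose an isomorphism $g\co H_2(X)\to H_2(K)$ with $\eta_Kg=\eta_X$. Then $\det(gj)=\pm\bar a$. Also $gj-1$ takes values in $\ker\eta_K\subset e(K)H_2(K)$, so $\det(gj)\equiv1$ modulo $e(K)$. This proves the claim.

Reversing the orientation of the cell if necessary, we obtain an allowed $\theta$ with $\theta(a,m)=(1,0)$. Alter the identity map of $S^2\vee L$ on each 2--cell $c$ by the element $(\theta-1)c$ of $\pi_2(S^2\vee L)$. The result is the identity on the 1--skeleton and induces $\theta$ on 2--chains. It is therefore a homotopy equivalence, which is simple if $\theta$ has trivial class in ${\rm Wh}(G)$. After transporting the 3--cells along it, the first 3--cell and the sphere $S^2$ form a ball. Collapsing this ball to a point is a simple homotopy equivalence, and it lowers $\ell$ by one.
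\end{proof}

\section{Passing to free submodules}\label{free}

In this section $M\subset F$ are modules over a ring $R$, as above. For a two sided ideal $\ida$, the \emph{image of $M$ over $R/\ida$} means its image in $F/F\ida$. Elements of this image lift to $M$, and functionals lift to $F$. So moves lift, and we have:

\begin{lemma}\label{lift}
If the image of a pair over $R/\ida$ is reducible, then moves take the pair to one with $a\equiv1$ modulo $\ida$.
\end{lemma}

We need ways of finishing the reduction from this point. Recall that $R$ has \emph{stable rank at most $\rho$} if, whenever $b_1,\dots,b_\rho,c$ generate $R$ as a left ideal, so do $b_1+\mu_1c,\dots,b_\rho+\mu_\rho c$ for some $\mu_i\in R$. The condition for $\rho$ implies that for $\rho+1$. By theorems of Bass and Stafford, a noetherian ring of Krull dimension $r$ has stable rank at most $r+1$. The integral group ring of a virtually polycyclic group of Hirsch length $h$ is noetherian of Krull dimension $h+1$. Its stable rank is therefore at most $h+2$. For these facts see \cite[Chapters 6 and 11]{MR}.

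\begin{lemma}\label{range}
Let $R$ have stable rank at most $\rho$, let $s\in R$ be central, and let $\ida$ be a two sided ideal. Suppose that there are linear maps $\iota\co R^\rho\to F$ and $\kappa\co F\to R^\rho$ such that $\kappa\iota=s$, and $\iota(b)\in M$ whenever all entries of $b$ lie in $\ida$. Then every unimodular pair with $a\equiv1$ modulo $s\ida$ is reducible.
\end{lemma}

\begin{proof}
Write $a=1-sz$ with $z\in\ida$, so that $z$ commutes with $a$. Let $\alpha a+\xi(m)=1$. Put $b=\kappa(m)$, and let $\omega$ be the functional $\xi(s-\iota\kappa)$. Then $\omega\iota=0$ and
$$s=s\alpha a+\xi\iota(b)+\omega(m).$$
Substituting this for the last factor in $1=(1+sz)a+sz^2s$ gives
$$1=sz^2\xi\iota(b)+c,\qquad\text{where}\quad c=\gamma a+sz^2\omega(m),\quad\gamma=1+sz+s^2z^2\alpha .$$
Hence there is $\mu\in R^\rho$ such that the entries of $b'=b+\mu c$ generate $R$ as a left ideal.

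Apply the moves given by the elements $-m$ and $\iota(\mu\gamma z)$ of $M$. Then apply (\ref{third}) with $m'=\iota(\mu z^2)$ and the functional $\omega$. This leaves $a$ unchanged and replaces $m$ by
$$m''=msz+\iota(\mu\gamma z)a+\iota(\mu z^2)\omega(m)sz .$$
We have $\kappa(m'')=b'sz$, so some functional takes the value $sz$ on $m''$. The corresponding move changes $a$ to $1$.
\end{proof}

For commutative $R$, let $c(M)$ be the ideal generated by the coordinates of elements of $M$. It consists of the finite sums $\sum\xi_i(y_i)$, with $y_i\in M$ and the $\xi_i$ functionals.

\begin{lemma}\label{finite}
Let $R=\Z[T]$ for a finite abelian group $T$. Suppose that $M\otimes\Q$ has dimension at least 2 over each field factor of $\Q[T]$. Then every unimodular pair with $a\equiv1$ modulo $c(M)$ is reducible.
\end{lemma}

\begin{proof}
We first show that the conclusion holds for any $M$ over a commutative local ring. Note that when $a$ is a unit, one move replaces $m$ by any chosen element of $M$. Suppose that $c(M)$ is the whole ring. Then we can arrange that $m$ has a unit coordinate, this being automatic if $a$ is not a unit. One further move makes $a=1$. Suppose instead that $c(M)$ is proper, and write $a=1+\sum\xi_i(y_i)$. For each $i$ in turn, replace $m$ by $y_i$ and subtract $\xi_i(y_i)$ from $a$. Throughout, $a$ lies in $1+c(M)$ and so is a unit, and at the end $a=1$.

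Over a finite product of rings, moves can be made in one factor at a time. The conclusion thus holds over every finite commutative ring.

Now let $R=\Z[T]$. As $\Q[T]$ is semisimple, $M\otimes\Q$ contains a free module of rank 2 which is a summand of $F\otimes\Q$. Clearing denominators gives $\iota\co R^2\to M$ and $\kappa\co F\to R^2$ with $\kappa\iota=s$, a positive integer. The ring $R/sR$ is finite, so by Lemma \ref{lift} we may assume that $a\equiv1$ modulo $s$. Since $R$ has stable rank at most 2, Lemma \ref{range} applies with $\ida=R$.
\end{proof}

For groups such as $\Z^4$ or $\Z/m\times\Z^2$, the rank of $\pi_2$ is below the above bound for the stable rank. In this situation we use a free submodule which accounts for all of $M$ once $s$ is inverted. A similar device appears in \cite{Lind}.

\begin{definition}
Let $s\in R$ be central. An \emph{$s$--frame of size $\rho$} for $M$ consists of linear maps $\iota\co R^\rho\to M$ and $\kappa\co F\to R^\rho$ with $\kappa\iota=s$ and $\iota\kappa\vert_M=s$.
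\end{definition}

Frames for two submodules give a frame for their direct sum, and the sizes add. The submodule $R\subset R$ has the frame $\iota=s$, $\kappa=1$ of size 1.

Let $E_N(R)$ be the group generated by the $N\times N$ elementary matrices $E_{ij}(\lambda)$. Let $E_N(R,\ida)$ be the normal closure in $E_N(R)$ of those with $\lambda\in\ida$. We quote two results, the second in transposed form.

\begin{theorem}\label{suslin}
{\rm\cite[Theorem 7.2]{Susl}} Let $A$ be a commutative noetherian ring and let $R=A[t_1^{\pm1},\dots,t_j^{\pm1}]$. If $N\geq\max(3,\dim A+2)$, then $E_N(R)$ acts transitively on the unimodular columns in $R^N$.
\end{theorem}

\begin{theorem}\label{kallen}
{\rm\cite[Lemma 2.2]{Kall}} Let $\ida$ be an ideal of a commutative ring $R$ and let $N\geq3$. Every element of $E_N(R,\ida)$ is a product of matrices $E_{i1}(\lambda)$ with $\lambda\in R$ and $E_{1i}(\mu)$ with $\mu\in\ida$.
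\end{theorem}

\begin{lemma}\label{laurent}
Let $R=\Z[H][t^{\pm1}]$ for a finitely generated abelian group $H$, and let $s=t-1$. Suppose that $M$ has an $s$--frame of size $\rho\geq2$. If the image of a unimodular pair over $R/sR$ is reducible, then the pair is reducible.
\end{lemma}

\begin{proof}
By Lemma \ref{lift} we may assume that $a\equiv1$ modulo $s$. Two moves replace $m$ by $m(1-a)^2\in Ms^2$. As $\iota\kappa=s$ on $M$, we may therefore assume that $m=\iota(b)$ with $b\in R^\rho s$. The column $v=(a,b)\in R^{\rho+1}$ is unimodular, and is congruent modulo $s$ to $v_0=(1,0,\dots,0)$.

Now $R$ is a Laurent polynomial ring over the integral group ring of a finite abelian group, which has dimension 1. By Theorem \ref{suslin} we have $v=gv_0$ for some $g\in E_{\rho+1}(R)$. Let $g_1\in E_{\rho+1}(\Z[H])$ be obtained from $g$ by setting $t=1$. Then $g_1v_0=v_0$, so $v=gg_1^{-1}v_0$. Each elementary matrix agrees with its value at $t=1$ modulo $E_{\rho+1}(R,sR)$, so $gg_1^{-1}$ lies in this subgroup.

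By Theorem \ref{kallen} we can thus pass from $v$ to $v_0$ by operations $b_i\mapsto b_i+\lambda a$ and $a\mapsto a+\lambda sb_i$. Both induce moves on the pair $(a,\iota(b))$, because $\iota$ takes values in $M$ and $sb_i$ is a coordinate of $\kappa\iota(b)$.
\end{proof}

Finally, modules of rank at most one can be handled by an explicit formula.

\begin{lemma}\label{rankone}
Let $R$ be commutative, and suppose that the $2\times2$ minors formed from any two elements of $M$ vanish. Then every unimodular pair with $a\equiv1$ modulo $c(M)$ equals $\theta(1,0)$ for some allowed automorphism $\theta$.
\end{lemma}

\begin{proof}
The hypothesis says that $y\xi(y')=y'\xi(y)$ for all $y,y'\in M$ and all functionals $\xi$. Write $ab-\xi(m)=1$. Then $b\equiv1$ modulo $c(M)$, say $b=1+\sum\xi_i(y_i)$. Define
$$\theta(r,f)=\Big(ar+\xi(f),\ \ mr+f+\sum y_i\xi_i(f)\Big).$$
This map preserves $R\oplus M$ and induces the identity on the quotient $F/M$. On $R\oplus M$ it is given by $(r,f)\mapsto(ar+\xi(f),\,mr+fb)$, which has inverse $(r,f)\mapsto(br-\xi(f),\,fa-mr)$. So $\theta$ is an allowed automorphism.
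\end{proof}

\section{Removing the infinite cyclic factors}\label{factors}

Let $Y$ be the 2--complex of a finite presentation of a group $\Gamma$, with trivial relators permitted. Write $Y[n]$ for the 2--skeleton of $Y\times(S^1)^n$. This is a presentation complex for $\Gamma\times\Z^n$, and we have
$$Y[n]=Y[n-1][1],\qquad\qquad(Y\vee S^2)[n]=Y[n]\vee S^2 .$$
Let $t_j$ be the generator given by the $j$th circle, and put $R_j=\Z[\Gamma\times\Z^j]$.

Extend $Y$ to a $K(\Gamma,1)$ by adding cells of dimension at least 3, and let $C_*$ be the resulting free resolution of $\Z$ over $R_0$. For $i\leq2$ let $B_i(Y)\subset C_i$ be the module of boundaries. Thus
$$B_0(Y)=I,\qquad B_1(Y)=\ker\partial_1,\qquad B_2(Y)=\pi_2(Y).$$
Terms of negative degree are taken to be zero.

\begin{lemma}\label{circle}
For $0\leq i\leq2$, the module $B_i(Y[1])$ has a $(t_1-1)$--frame whose size is the number of $i$--cells of $Y$. Its image over $R_0$ is $B_i(Y)\oplus B_{i-1}(Y)$.
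\end{lemma}

\begin{proof}
Put $s=t_1-1$. With suitable orientations, the resolution coming from $K(\Gamma,1)\times S^1$ has terms $(C_i\oplus C_{i-1})\otimes_{R_0}R_1$ and differential
$$\partial(y,z)=(\partial y+zs,\ -\partial z).$$
Setting $s=0$ gives the second assertion. For the first, let $\kappa(y,z)=y$, and for $y\in C_i\otimes R_1$ let $\iota(y)=\partial(0,y)=(ys,-\partial y)$. Clearly $\kappa\iota=s$. A boundary $(y,z)$ satisfies $\partial y+zs=0$, so $\iota\kappa(y,z)=(y,z)s$.
\end{proof}

Let $M_j$ be the image of $\pi_2(Y[n])$ over $R_j$, obtained by setting $t_{j+1}=\dots=t_n=1$. Repeated use of Lemma \ref{circle} gives
\begin{equation}\label{Mj}
M_j=B_2(Y[j])\oplus B_1(Y[j])^{\oplus(n-j)}\oplus B_0(Y[j])^{\oplus\binom{n-j}2}.
\end{equation}
For $j\geq1$, the sizes of the frames for these summands add up to the number of 2--cells in $Y[j-1][n-j]=Y[n-1]$. This number is the Euler characteristic $\chi(Y[n])$. We have shown:

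\begin{lemma}\label{frames}
For $1\leq j\leq n$, the module $M_j$ has a $(t_j-1)$--frame of size $\chi(Y[n])$, and $\chi(Y[n])\geq\binom{n-1}2$.
\end{lemma}

We apply this first to the complexes of Theorem A.

\begin{lemma}\label{abelian}
Let $G$ be as in {\rm(\ref{group})}. Then $K=K_u\vee\ell S^2$ cancels for all $u$ and all $\ell\geq0$. Unless $k=n=1$, it cancels simply.
\end{lemma}

\begin{proof}
Put $M=\pi_2(K)$ and $\rho=\chi(K)=\binom{d-1}2+k+\ell$, and let $T$ be the torsion subgroup of $G$. Let $(a,m)$ be a unimodular pair with $\bar a\equiv1$ modulo $e(K)$. We begin with three observations.

Firstly, for $i\leq k$ the cell of the relator $x_i^{m_i}$, multiplied by $x_i-1$, lies in $M$. So $x_i-1\in c(M)$.

Secondly, consider a character $\lambda\co G\to\C^\times$. The image of $M$ under $\lambda$ spans the kernel of the surjection $H_2(K;\C_\lambda)\to H_2(G;\C_\lambda)$. If $\lambda\neq1$ then $H_*(G;\C_\lambda)=0$, as $G$ is abelian. The span therefore has dimension
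\begin{equation}\label{dims}
\rho\quad\text{if }\lambda\neq1,\qquad\qquad\tbinom d2+\ell-\tbinom n2=\tbinom k2+kn+\ell\quad\text{if }\lambda=1 .
\end{equation}

Thirdly, each of the $n$ steps from $\Z[G]$ down to $\Z[T]$ comes with a frame of size $\rho$. If $k\neq1$ then $K=Y[n]$ for a presentation complex $Y$ of $T$, so this is Lemma \ref{frames}. If $k=1$ then $K=Y[n-1]$, where $Y=Y_u\vee\ell S^2$ and $Y_u$ is the complex of $\langle x,t\mid x^{m_1},[x^u,t]\rangle$. Lemma \ref{frames} then covers all steps but the last. For that step we need an $s$--frame, with $s=t-1$, for
$$\pi_2(Y_u)\oplus\Z[T\times\Z]^{\ell}\oplus B_1(Y)^{\oplus(n-1)}\oplus B_0(Y)^{\oplus\binom{n-1}2}.$$
There are $\rho$ summands here, and we give each a frame of size 1. This is clear for the free summands. The modules $B_1(Y)$ and $B_0(Y)$ do not depend on $u$ or $\ell$, so Lemma \ref{circle} applies to them, starting from $\langle x\mid x^{m_1}\rangle$. For $\pi_2(Y_u)$, put
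$$\Sigma=1+x+\dots+x^{m_1-1},\qquad\sigma=1+x+\dots+x^{u-1}.$$
As $u$ is coprime to $m_1$, we have $\sigma\sigma'+\Sigma\tau=1$ for some $\sigma',\tau\in\Z[T]$. The boundary map of $Y_u$ is
$$\partial_2(y,z)=(\Sigma y-s\sigma z,\ (x-1)\sigma z).$$
Let $\iota(1)=(s\sigma,\Sigma)$, which is a cycle, and let $\kappa(y,z)=\sigma'y+s\tau z$. Then $\kappa\iota=s$. A cycle $(y,z)$ satisfies $\Sigma y=s\sigma z$, which gives $\iota\kappa(y,z)=(y,z)s$, as required.

\smallskip
Suppose now that $\rho\geq2$. We show that $(a,m)$ is reducible. By Lemma \ref{laurent}, applied $n$ times, it suffices to treat its image over $\Z[T]$. Let $M'$ be the image of $M$ over this ring. By the first observation $c(M')$ contains the augmentation ideal, so it is the full preimage of $e(K)\Z$. Thus the image of $a$ is congruent to 1 modulo $c(M')$.

If $k\geq1$ then both numbers in (\ref{dims}) are at least 2. Indeed the second is smaller only when $k=n=1$ and $\ell=0$, and then $\rho=1$. So Lemma \ref{finite} applies. If $k=0$ then $M'$ is the summand $\Z^\ell$ spanned by the spheres. For $\ell=0$ the pair is already $(1,0)$, for $\ell=1$ we use Euclid's algorithm, and for $\ell\geq2$ we use Lemma \ref{finite}.

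\smallskip
Suppose instead that $\rho\leq1$, so that $G$ is $\Z$, $\Z^2$, $\Z^3$ or $\Z/m_1\times\Z$. If $\rho=0$ then $K$ is a circle or a torus and $M=0$. So $a$ is a unit, and multiplying the first summand by $a^{-1}$ is the required automorphism.

Let $\rho=1$. As $G$ is infinite, an element of $\Z[G]$ which vanishes under all non-trivial characters is zero. By (\ref{dims}), the minors in Lemma \ref{rankone} therefore vanish. Moreover $I\subset c(M)$. This is clear if $\ell>0$. For $G=\Z^3$, the boundary of the 3--cell of the torus has coordinates $\pm(x_i-1)$. For $G=\Z/m_1\times\Z$, we have $x-1\in c(M)$ by the first observation, and $t-1=\kappa\iota(1)\in c(M)$ by the third. Hence $a\equiv1$ modulo $c(M)$, and Lemma \ref{rankone} applies.

The last assertion follows because we used only moves when $\rho\geq2$, and because ${\rm Wh}(\Z^n)=0$ \cite{BHS}.
\end{proof}

For large $n$ the number of 2--cells of the torus, which is quadratic in $n$, overtakes the bound on the stable rank, which is linear. This lets us drop commutativity.

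\begin{lemma}\label{poly}
Let $\Gamma$ be virtually polycyclic, with Hirsch length $h$ and second Betti number $\beta$. Suppose that $n\geq2$ satisfies
$$\tbinom{n-1}2\geq h+n+2,\qquad\qquad\tbinom n2\geq\beta+2.$$
Then $Y[n]$ cancels, for every finite presentation complex $Y$ of $\Gamma$.
\end{lemma}

\begin{proof}
Put $N=\binom n2$ and $M=\pi_2(Y[n])$. We first show that a unimodular pair is reducible if its image over $\Z$ is. By (\ref{Mj}), $M_0$ has $N$ summands equal to $I$. Take $s=1$ and $\ida=I$ in Lemma \ref{range}, with $\iota$ and $\kappa$ the inclusion of and projection onto these $N$ coordinates. Together with Lemma \ref{lift}, this shows that the image of the pair over $R_0$ is reducible. For $1\leq j\leq n$, the frame of Lemma \ref{frames} has size at least $h+n+2$, which bounds the stable rank of $R_j$. So Lemma \ref{lift} and Lemma \ref{range}, now with $s=t_j-1$ and $\ida=R_j$, carry reducibility from $R_{j-1}$ to $R_j$.

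Now let $(a,m)$ be unimodular with $\bar a\equiv1$ modulo $e(Y[n])$. The image of $M$ over $\Z$ is
$$\bar M=\overline{B_2(Y)}\oplus\overline{B_1(Y)}^{\,\oplus n}\oplus0 .$$
If $\bar M=0$ then $(\bar a,\bar m)=(1,0)$. If $\bar M$ has rank at least 2, then $(\bar a,\bar m)$ is reducible by Lemma \ref{finite} with $T=1$. In both cases we are done.

It remains to treat the case where $\bar M$ has rank 1. Then $\overline{B_1(Y)}=0$, as $n\geq2$. So $H_2(Y)=\bar C_2$, and this group has rank $\beta+1$. Put
$$P=R_0\oplus C_2,\qquad\qquad Q=R_0\oplus B_2(Y)\subset P .$$
Lemma \ref{rankone} gives an allowed automorphism $\theta_0$ of $\bar P$ with $\theta_0(1,0)=(\bar a,\bar m)$. Lift $\theta_0$ and $\theta_0^{-1}$ to endomorphisms $\theta,\theta'$ of $P$ such that $\theta-1$ and $\theta'-1$ take values in $Q$. Regarding the integer matrix $\theta_0$ also as an automorphism of $P$, define
$$\Theta=
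\begin{pmatrix}1&0\\0&\theta_0\end{pmatrix}
\begin{pmatrix}1&\theta\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\theta'&1\end{pmatrix}
\begin{pmatrix}1&\theta\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
=\begin{pmatrix}2\theta-\theta\theta'\theta&\theta\theta'-1\\ \theta_0(1-\theta'\theta)&\theta_0\theta'\end{pmatrix}.$$
This automorphism of $P\oplus P$ reduces to $\theta_0\oplus1$ modulo $I$, and $\Theta-1$ takes values in $Q\oplus PI$.

The rank of $P$ is $\beta+2\leq N$, so we may identify the second copy of $P$ with a sum of coordinates in $C_0^N$. Extending by the identity, we regard $\Theta$ as an automorphism of
$$R_n\oplus C_2(\widetilde{Y[n]})=(P\oplus C_0^N\oplus C_1^n)\otimes_{R_0}R_n .$$
We now correct it so that it becomes allowed. The elements of $Q$ already lie in $R_n\oplus M$. An element of $I\subset R_0$, placed in the coordinate of the cell $t_i\times t_j$, has the form $\partial y\times t_i\times t_j$ with $y\in C_1$. It differs from $\partial(y\times t_i\times t_j)\in M$ by an element of $C_1^n\otimes R_n$ whose coordinates have augmentation zero.

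So by adding such elements to the images of the basis of $P\oplus C_0^N$, we obtain a map $\Theta'$ for which $\Theta'-1$ takes values in $R_n\oplus M$. It is block triangular with invertible diagonal blocks, so it is an allowed automorphism. Over $\Z$ it still reduces to $\theta_0\oplus1$. Thus $\Theta'^{-1}(a,m)$ has image $(1,0)$ over $\Z$, and it is reducible by the first paragraph.
\end{proof}

\section{Realizing and separating the Hopf maps}\label{realize}

To apply Lemma \ref{compare}, we must find a complex of the kind treated in \S\ref{factors} with a prescribed Hopf map. We start by recalling how surjections onto a finitely generated abelian group $B$ are classified. This is the familiar algebra behind the bias \cite{SD}. Write $\nu(B)$ for the least number of generators of $B$.

Let $\eta\co\Z^b\to B$ be surjective, with $b\geq1$. The Smith normal form gives $B=\bigoplus_{i=1}^b\Z/e_i$, with $e_i\geq0$ and $e_1\mid e_2\mid\dots\mid e_b$. The number $e=e(\eta)$ is $e_1$. So it depends only on $B$ and $b$, and it equals 1 if $b>\nu(B)$. Any other surjection $\eta'\co\Z^b\to B$ has the form $\eta g$, for an integer matrix $g$ which is well defined and invertible modulo $e$. Put
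$$\delta(\eta',\eta)=\det g\in(\Z/e)^\times .$$

\begin{lemma}\label{nielsen}
The surjections $\eta'$ and $\eta$ are isomorphic if and only if $\delta(\eta',\eta)=\pm1$. As $\eta'$ varies, $\delta(\eta',\eta)$ takes every value in $(\Z/e)^\times$.
\end{lemma}

\begin{proof}
Let $g_i$ generate the summand $\Z/e_i$. It suffices to show that elementary operations take any generating $b$--tuple of $B$ to $(ug_1,g_2,\dots,g_b)$, for some unit $u$ modulo $e_1$. This is clear for $b=1$. For $b\geq2$, Euclid's algorithm lets us make the components in $\Z/e_b$ equal to $0,\dots,0,1$. Since $e_bB=0$, the last member of the tuple then generates a complement to $\bigoplus_{i<b}\Z/e_i$. The other members therefore generate this subgroup. Use them to change the last member to $g_b$, and apply induction.
\end{proof}

For Theorem C we need a supply of presentations. As in \cite{Harl}, we take a direct product in order to dispose of surplus relators. In our case they are absorbed into the commutators of a free abelian group.

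\begin{lemma}\label{absorb}
Let $\Gamma$ be finitely presented. For some $r\geq0$, the group $\Delta=\Gamma\times\Z^r$ has the following properties.
\begin{enumerate}
\item There is a generating set of size $\nu(H_1(\Delta))$ such that every surjection $\Z^b\to H_2(\Delta)$ is isomorphic to the Hopf map of a presentation on this set.
\item For some prime $p$ we have $\dim H_i(\Delta)\otimes\F_p=\nu(H_i(\Delta))$ for both $i=1$ and $i=2$.
\item If $H_2(\Delta)$ is torsion free, then so is $H_1(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_g$ generate $\Gamma$, and let $z_1,\dots,z_g$ be a basis of $\Z^g$. The subgroup of $\Gamma\times\Z^g$ generated by the elements $y_iz_i$ has commutator subgroup $[\Gamma,\Gamma]$. Adding $\nu(H_1(\Gamma))$ suitable elements of $\Gamma$ therefore gives a generating set for $\Gamma\times\Z^g$. Replacing $\Gamma$ by this product, we may assume that
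$$\Gamma=\langle x_1,\dots,x_c\mid w_1,\dots,w_f\rangle,\qquad c=\nu(H_1(\Gamma)).$$
Choose an even $r>\nu(H_2(\Gamma))$ with $\binom{r/2}2\geq cr+f$. We have
$$H_2(\Delta)=H_2(\Gamma)\oplus H_1(\Gamma)^r\oplus\Z^{\binom r2},$$
which gives (3). As $r>\nu(H_2(\Gamma))$, a prime maximizing $\dim H_2(\Delta)\otimes\F_p$ must also maximize $\dim H_1(\Gamma)\otimes\F_p$. This gives (2).

For (1), let $\Phi$ be the free group on $x_1,\dots,x_c,t_1,\dots,t_r$, and let $S$ be the kernel of $\Phi\to\Delta$. Then $S$ is normally generated by the $[t_i,t_j]$, together with the set $W$ consisting of the $w_i$ and the $[x_i,t_j]$. Divide $\{1,\dots,r\}$ into two halves of equal size. Choose elements $w_{ij}\in W\cup\{1\}$, for $i<j$, so that:
\begin{itemize}
\item $w_{ij}=1$ when $i$ and $j$ lie in different halves;
\item within each half, every element of $W$ occurs as some $w_{ij}$.
\end{itemize}
This is possible by the choice of $r$.

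Put $A=S/[S,\Phi]$, and let $A'$ be the subgroup generated by $W$. Killing the $x_i$ shows that $A/A'$ is free abelian on the classes of the $[t_i,t_j]$. By Hopf's formula $H_2(\Delta)$ is the kernel of $A\to\Phi^{\rm ab}$, so it has a free complement in $A$. Given $\eta\co\Z^b\to H_2(\Delta)$, add the identity map of this complement to obtain a surjection $\hat\eta$ from a free abelian group onto $A$.

As $A/A'$ is free, the domain of $\hat\eta$ has a basis in two parts. The first part maps onto a generating set of $A'$, and the second maps to the $[t_i,t_j]$ modulo $A'$. Adding combinations of the first part to the second, we arrange that the second part maps exactly to the classes of the words $[t_i,t_j]w_{ij}^{-1}$. Take these words as relators, together with any words in $S$ representing the images of the first part. Let $\Pi$ be the group so presented, and let $J$ be the kernel of $\Pi\to\Delta$. The relators generate $A$, so $J=[J,\Pi]$. Also $J$ is normally generated by $W$.

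We claim that each $w\in W$ is central in $\Pi$. Given $t_l$, write $w=[t_i,t_j]$ with $i,j$ in the half not containing $l$. Then $t_l$ commutes with $t_i$ and $t_j$, and hence with $w$. So $W$ lies in the centre of the subgroup generated by $t_1,\dots,t_r$. Next, $x_lt_ix_l^{-1}=[x_l,t_i]t_i$, so conjugation by $x_l$ multiplies each $t_i$ by an element of that centre. It therefore fixes every $[t_i,t_j]$, and in particular it fixes $w$. This proves the claim.

Thus $J$ is central, so $J=[J,\Pi]=1$ and we have a presentation of $\Delta$. Its Hopf map is the restriction of $\hat\eta$ to the preimage of $H_2(\Delta)$, which is $\eta$.
\end{proof}

\begin{lemma}\label{product}
Let $\Delta$ be as in Lemma \ref{absorb} and let $n\geq0$. Every surjection $\eta\co\Z^b\to H_2(\Delta\times\Z^n)$ is isomorphic to the Hopf map of $Y[n]$, for some finite presentation complex $Y$ of $\Delta$.
\end{lemma}

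\begin{proof}
We have $H_2(\Delta\times\Z^n)=B'\oplus B''$, where $B'=H_2(\Delta)$ and $B''=H_1(\Delta)^n\oplus\Z^{\binom n2}$. Consider presentation complexes $Y$ on the generating set of Lemma \ref{absorb}(1). The Hopf map of $Y[n]$ is then $\eta_Y\oplus\eta''$, for a surjection $\eta''\co\Z^{b''}\to B''$ independent of $Y$. It therefore suffices to find a surjection $\eta'$ onto $B'$ with $\eta'\oplus\eta''$ isomorphic to $\eta$.

For the prime of Lemma \ref{absorb}(2) we have $b''=\dim B''\otimes\F_p$, and hence $b-b''\geq\nu(B')$. Choose any surjection $\eta'\co\Z^{b-b''}\to B'$. Then $e(\eta)=e(\eta'\oplus\eta'')$ divides $e(\eta')$.

If $e(\eta')\neq0$, then every unit modulo $e(\eta)$ lifts to a unit modulo $e(\eta')$. By Lemma \ref{nielsen} we can alter $\eta'$ so that $\delta(\eta'\oplus\eta'',\eta)=1$, and the two surjections are then isomorphic. If $e(\eta')=0$, then $B'$ is free of rank $b-b''$, and by Lemma \ref{absorb}(3) the group $B''$ is free of rank $b''$. In this case both $\eta$ and $\eta'\oplus\eta''$ are isomorphisms.
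\end{proof}

\bigskip
\noindent{\bf Theorem A} {\sl Let $G$ be as in {\rm(\ref{group})}.
\begin{enumerate}
\item Every D(2) complex with fundamental group $G$ is homotopy equivalent to some $K_u$, or to $K_1\vee\ell S^2$ for some $\ell\geq1$.
\item For $k\geq1$, we have $K_u\simeq K_v$ if and only if $v\equiv\pm w^{d-1}u$ modulo $m_1$ for some unit $w$.
\item Unless $k=n=1$, homotopy equivalent finite 2--complexes with fundamental group $G$ are simple homotopy equivalent.
\end{enumerate}}

\begin{proof}
Put $m_i=0$ for $i>k$. Then $H_2(G)=\bigwedge^2G$ is the direct sum of the cyclic groups $\Z/m_i$ generated by the $x_i\wedge x_j$, for $i<j$. So $\nu(H_2(G))=\binom d2$. The commutator cells form a basis of $H_2(K_u)$, and the Hopf map $\eta_u$ sends them to $u(x_1\wedge x_2)$ and the remaining $x_i\wedge x_j$. If $k=0$ then $\eta_1$ is an isomorphism. If $k\geq1$ then $e(\eta_u)=m_1$ and $\delta(\eta_u,\eta_1)=u$.

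By Lemma \ref{nielsen}, every surjection $\Z^b\to H_2(G)$ is thus isomorphic to the Hopf map of some $K_u$ if $b=\binom d2$, and to that of $K_1\vee\ell S^2$ if $b=\binom d2+\ell$ with $\ell\geq1$. Part (1) now follows from Lemmas \ref{compare} and \ref{abelian}.

For (3), identify the fundamental groups of the two complexes by means of a homotopy equivalence. Their Hopf maps are then isomorphic. By the same lemmas, both are simple homotopy equivalent to a single complex from our list.

For (2), a homotopy equivalence $K_u\to K_v$ inducing $\alpha\in{\rm Aut}(G)$ gives an isomorphism between $\alpha_*\eta_u$ and $\eta_v$. Conversely, if these are isomorphic, change the identification of $\pi_1(K_u)$ with $G$ by $\alpha$. Lemmas \ref{compare} and \ref{abelian} then give $K_u\simeq K_v$.

Let $w$ be the determinant of $\alpha$ on $G/m_1G\cong(\Z/m_1)^d$. Its determinant on the exterior square is $w^{d-1}$, so
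$$\delta(\alpha_*\eta_u,\eta_v)=w^{d-1}uv^{-1}.$$
Every unit $w$ arises, from the automorphism $x_1\mapsto x_1^w$ fixing the other generators. Lemma \ref{nielsen} completes the proof.
\end{proof}

\noindent{\bf Theorem B} {\sl Every finitely generated abelian group has the D(2) property.}

\begin{proof}
Finite abelian groups have the D(2) property by \cite{Brow, Lati}. Infinite ones have it by Theorem A(1).
\end{proof}

\noindent{\bf Theorem C} {\sl Let $\Gamma$ be virtually polycyclic. Then $\Gamma\times\Z^n$ has the D(2) property for all sufficiently large $n$.}

\begin{proof}
Take $\Delta=\Gamma\times\Z^r$ as in Lemma \ref{absorb}. This group is virtually polycyclic, and the inequalities of Lemma \ref{poly} hold for it whenever $n$ is large. For such $n$, let $X$ be a D(2) complex over $\Delta\times\Z^n=\Gamma\times\Z^{r+n}$. By Lemma \ref{product}, $\eta_X$ is isomorphic to the Hopf map of some $Y[n]$. Each $Y[n]\vee\ell S^2=(Y\vee\ell S^2)[n]$ cancels, by Lemma \ref{poly}. So by Lemma \ref{compare}, $X$ is homotopy equivalent to the finite 2--complex $Y[n]$.
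\end{proof}

\end{document}
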